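\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
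\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Shear thickening fluids with additive noise]{Additive noise suppresses blow-up of shear thickening fluids in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider three-dimensional shear thickening fluids with convection and no-slip walls. The viscosity may tend to infinity arbitrarily slowly, so all supercritical power laws $2<p<11/5$ are covered. We obtain two results.

First, for every ball of data we give an explicit additive noise, driven by two Brownian motions and oscillating at a frequency $N$, such that the Leray--Hopf solution is unique and bounded in $L^4$ up to time $T$ with probability at least $1-(2T+1)\exp(-N^{1/(10p)})$. No regularity of the boundary is needed.

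Second, the velocity and the non-linear symmetric gradient of this solution have $1/2$ temporal derivatives on the Nikolskii scale. On Lipschitz domains the solution is strong.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\cO\subset\R^3$ be a bounded domain. For an initial velocity $u_0$, a body force $f$ and a Wiener process $W$ we look for a velocity $u$ and a pressure $\pi$ with
\begin{subequations}\label{eq:system}
\begin{alignat}{2}
\mathrm{d}u+\big((u\cdot\nabla)u-\Div S(\eps u)+\nabla\pi\big)\dd t&=f\dd t+\mathrm{d}W\quad&&\text{in }(0,T)\times\cO,\\
\Div u&=0&&\text{in }(0,T)\times\cO,\\
u&=0&&\text{on }(0,T)\times\partial\cO,\\
u(0)&=u_0&&\text{in }\cO.
\end{alignat}
\end{subequations}
Here $\eps u$ is the symmetric gradient. The stress, the non-linear gradient and the energy are determined by a viscosity $\mu$ through
\begin{gather*}
S(A)=\mu(\abs A)A,\qquad V(A)=\sqrt{\mu(\abs A)}\,A,\\
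\cJ(u)=\int_\cO\varphi(\abs{\eps u})\dd x,\qquad\varphi(t)=\int_0^t\mu(s)s\dd s.
\end{gather*}
The fluid is shear thickening in the following sense, which is assumed throughout.

\begin{assumption}\label{ass:mu}
The map $S$ is $C^1$, $\mu$ is continuous, $\mu(0)>0$ and $\mu(t)\to\infty$ as $t\to\infty$. There is $p>2$ such that $0\le t\mu'(t)\le(p-2)\mu(t)$ for all $t>0$.
\end{assumption}

The main example is the power law $\mu(t)=(\kappa+t)^{p-2}$ with $\kappa>0$. Ladyzhenskaya's law $\mu(t)=\nu_0+\nu_1t^{p-2}$ is another one, and so is $\mu(t)=\log\log(10+t)$.

Wichmann~\cite{Wic} studied strong solutions and their temporal regularity for power laws without convection, and named the system with convection as the eventual goal. For $p<11/5$ this system is energy supercritical, like the Navier--Stokes equations. To our knowledge, neither uniqueness nor strong solvability on a prescribed time interval is known for large data in this range, with or without an additive Wiener noise. We show that a suitable noise gives both with high probability.

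The mechanism is simple. A noise that injects much energy at a very small scale creates a large strain but only a small velocity. The large scales therefore see a stiff fluid. There are three obstacles to a proof:
\begin{enumerate}
\item Energy estimates are supercritical. Smallness in $L^2$ does not exclude singularities.
\item Subcritical estimates come from difference quotients in space or time. The noise oscillates in both, so these estimates deteriorate as its frequency grows.
\item The viscosity is random, depends on the solution, and is not large everywhere or at all times.
\end{enumerate}

\subsection{Existence and uniqueness}
The theory goes back to Ladyzhenskaya~\cite{Lad} and Lions~\cite{Lio}. For three-dimensional power-law fluids, weak solutions exist if $p>6/5$, see~\cite{DRW}. On the torus, global strong solutions exist if $p\ge11/5$, see~\cite{MNRR}. In the same range, Bul\'i\v cek, Kaplick\'y and Pra\v z\'ak~\cite{BKP} used temporal differences to prove uniqueness for regular data and no-slip walls.

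Martingale solutions were constructed by Terasawa and Yoshida~\cite{TY} and by Breit~\cite{Bre}. Pathwise uniqueness is shown in~\cite{TY} for $p\ge5/2$. L\"u and Zhu~\cite{LZ} prove a uniqueness result for $p\ge11/5$, and non-uniqueness of distributional solutions with additive noise for $p<11/5$. For constant viscosity, blow-up under a smooth deterministic force has recently been obtained in~\cite{OAI,LR}.

\subsection{Regularization by noise}
\subsubsection{Transport noise}
Flandoli and Luo~\cite{FL} showed that a strong high-frequency transport noise in the vorticity equation prevents blow-up of Navier--Stokes flows with high probability, for all data in a given ball. Agresti~\cite{Agr} proved this for the velocity equation. Both work on the torus. Zhao~\cite{Zha} treats Navier slip conditions. The form of our main theorem, and the use of a cut-off that is removed afterwards, follow these works.

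\subsubsection{Other noises}
A superlinear multiplicative noise can act as a damping, also in domains with boundary, see e.g.~\cite{BZZ}. Chen~\cite{Che} uses a noise of additive type that is built from exponential martingales in order to control the Stokes flow of the datum. Our noise is a centred Gaussian process with stationary increments. It is independent of the solution and depends on the data only through their size.

\subsection{Main results}
For $\xi\in\R^2$ and $N\ge1$ consider the helical shear
\[
e_\xi(x)=\sqrt2\,\big(\xi_1\cos Nx_3-\xi_2\sin Nx_3,\ \xi_1\sin Nx_3+\xi_2\cos Nx_3,\ 0\big).
\]
For a shear rate $\Lambda\ge1$ put $\nu=\mu(\Lambda)$ and $\sigma=\Lambda\sqrt\nu$. We call $\chi\in C_0^\infty(\cO)$ \emph{admissible} if $0\le\chi\le1$ and $\chi=1$ on an open set $\cO'$ with $\abs{\cO\setminus\cO'}\le\sigma^{-2}$. With a standard Brownian motion $\beta$ in $\R^2$ we set
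\begin{equation}\label{eq:noise}
g_\xi=-N^{-1}\curl(\chi e_\xi),\qquad W(t)=\sigma g_{\beta(t)}.
\end{equation}
Thus $W$ takes values in a two-dimensional space of smooth, compactly supported, solenoidal fields. The data are deterministic and satisfy, for all $s,t\ge0$,
\begin{equation}\label{eq:data}
u_0\in\VV,\quad\cJ(u_0)\le R,\quad\norm{f(t)}_2\le R,\quad\norm{f(t)-f(s)}_2\le R\abs{t-s}^{1/2}.
\end{equation}
The energy space $\VV$ is defined in Section~\ref{sec:setup}. For the power law it is $W^{1,p}_{0,\Div}$. Leray--Hopf solutions are introduced in Definition~\ref{def:LH}.

\subsubsection{Well-posedness with high probability}
\begin{theorem}\label{thm:main}
Let $\cO\subset\R^3$ be any bounded domain and $R>0$. There are $M$ and $\Lambda_0$ such that for every $\Lambda\ge\Lambda_0$ and every admissible $\chi$ there is $N_0$ with the following property.

For all $N\ge N_0$ and all data with~\eqref{eq:data} there are an adapted process $u$ and a stopping time $T^*$ such that
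\begin{equation}\label{eq:main}
\PP(T^*\le T)\le(2T+1)\exp\big(-N^{1/(10p)}\big)\qquad\text{for all }T>0.
\end{equation}
Almost surely, for every finite $T\le T^*$, the path $u$ is the unique Leray--Hopf solution of~\eqref{eq:system}, \eqref{eq:noise} on $[0,T]$. It satisfies the energy equality, belongs to $C([0,T];L^4)$ and obeys $\norm{u(t)}_4\le M$.
\end{theorem}

\subsubsection{Temporal regularity and strong solutions}
The solution has the path regularity that was established in~\cite{Wic} in the absence of convection.

\begin{theorem}\label{thm:temporal}
In the setting of Theorem~\ref{thm:main}, almost surely and for every finite $T\le T^*$,
\[
u\in B^{1/2}_{\Phi_2,\infty}(0,T;L^2)\qquad\text{and}\qquad V(\eps u)\in B^{1/2}_{2,\infty}(0,T;L^2),
\]
where $\Phi_2(t)=e^{t^2}-1$.
\end{theorem}

\begin{theorem}\label{thm:strong}
If in addition $\cO$ is a Lipschitz domain, then $u$ is a strong solution. That is, almost surely and for every finite $T\le T^*$,
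\[
\sup_{t\le T}\cJ(u(t))+\int_0^T\norm{\Pi_{\Div}\Div S(\eps u)}_2^2+\norm{(u\cdot\nabla)u}_2^2\dd t<\infty.
\]
\end{theorem}

\begin{remark}
The noise is large in $L^2$. It is arbitrarily small in $W^{-1,2}$ for large $N$, and the bound $M$ does not depend on it. The exceptional event may depend on the data. We do not claim that $T^*=\infty$. Newtonian fluids and the degenerate law $\kappa=0$ are not covered.
\end{remark}

\subsection{Outline}
Section~\ref{sec:setup} contains the notation and the tools.

In Section~\ref{sec:small} we truncate the convective term and estimate temporal differences path by path. This controls time scales up to about $N^{-2}$.

Section~\ref{sec:large} treats the longer scales and contains the main idea. The paths have no useful regularity there, but the law of the noise is invariant under time shifts. With monotonicity this gives $1/2$ temporal derivatives of the root mean square dissipation, uniformly in $N$. Since the noise is small in $W^{-1,2}$, Gaussian concentration transfers the resulting bounds to the paths. The separation into two ranges of scales is that of Avellaneda and Lin~\cite{AL}, also used in~\cite{Agr}. Combining sensitivity estimates with concentration is familiar from stochastic homogenization~\cite{GO}; for monotone equations see~\cite{LW}. We never need to identify a homogenized equation.

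Strong solutions are obtained in Section~\ref{sec:strong}. Appendix~\ref{app} contains an interpolation lemma.

\section{Mathematical setup}\label{sec:setup}
We write $\norm\cdot_q$ for the norm of $L^q(\cO)$. The generic constants $c,C>0$ and those hidden in $\lesssim$ and $\eqsim$ depend only on $\cO$, $\mu$, $p$ and $R$. In particular, they do not depend on $M$, $\Lambda$, $\chi$ or $N$. Further dependencies are shown by subscripts.

\subsection{Function spaces}
Let $H$ be the closure of $C^\infty_{0,\Div}(\cO)$ in $L^2$. Let $\VV$ be its completion with respect to the Luxemburg norm of $\eps v$ in the Orlicz space $L^\varphi(\cO)$. This is a separable reflexive space that embeds into $W^{1,2}_{0,\Div}$. We set $\cJ=\infty$ on $H\setminus\VV$ and
\[
\langle\cA u,\psi\rangle=\int_\cO S(\eps u):\eps\psi\dd x,\qquad\norm F_{-1}=\sup\{\langle F,\psi\rangle:\psi\in\VV,\ \norm{\eps\psi}_2\le1\}.
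\]
Thus $\cA u=-\Pi_{\Div}\Div S(\eps u)$. If $\cA u$ is not represented by an element of $H$, we put $\norm{\cA u}_2=\infty$. After extension by zero, the inequalities of Korn, Poincar\'e and Sobolev give for $w\in W^{1,2}_0(\cO)$
\begin{equation}\label{eq:sob}
\norm w_2+\norm{\nabla w}_2\lesssim\norm{\eps w}_2,\quad\norm w_4\lesssim\norm{\eps w}_{12/7},\quad\norm w_4\lesssim\norm w_2^{1/4}\norm{\eps w}_2^{3/4}.
\end{equation}

The \emph{energy class} on a compact interval $I$ consists of all $w\in L^\infty(I;H)$ with $\int_I\cJ(w)\dd t<\infty$. Suppose that also $\partial_tw=\Div\Sigma$ in $\VV'$, with $\Sigma$ in the dual space $L^{\varphi^*}(I\times\cO)$. Then mollification in time shows that $w\in C(I;H)$ and $\ddt\norm w_2^2=2\langle\partial_tw,w\rangle$.

We write $\tau_hw=w(\cdot+h)-w$ and $I_h=I\cap(I-h)$. For a Banach space $Y$, the Nikolskii space $B^\alpha_{q,\infty}(I;Y)$ consists of all $w\in L^q(I;Y)$ with $\sup_{h>0}h^{-\alpha}\norm{\tau_hw}_{L^q(I_h;Y)}<\infty$. Replacing $L^q$ by $L^{\Phi_2}$ gives $B^\alpha_{\Phi_2,\infty}$.

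\subsection{Monotonicity and potentials}
Put $m_a(t)=\mu(a+t)t^2$. Assumption~\ref{ass:mu} gives $\mu(t)\le\mu(\lambda t)\le\lambda^{p-2}\mu(t)$ for $\lambda\ge1$. Hence
\[
\mu(a+t)\lesssim\mu(a)+\mu(t),\quad m_a(s+t)\lesssim m_a(s)+m_a(t),\quad t^2\lesssim m_a(t),\quad m_0\eqsim\varphi.
\]
By~\cite[Lemma~3]{DE}, for matrices or vectors $A,B$,
\begin{equation}\label{eq:hammer}
\begin{gathered}
(S(A)-S(B)):(A-B)\eqsim\abs{V(A)-V(B)}^2\eqsim m_{\abs B}(\abs{A-B}),\\
\abs{S(A)-S(B)}\lesssim\mu(\abs B+\abs{A-B})\abs{A-B}.
\end{gathered}
\end{equation}
In particular, $\abs{A-B}\lesssim\abs{V(A)-V(B)}$. For any third matrix $Y$ we obtain
\begin{equation}\label{eq:young}
(S(A)-S(B)):(A-B-Y)\ge c\abs{V(A)-V(B)}^2-Cm_{\abs B}(\abs Y),
\end{equation}
by distinguishing whether $\abs Y\le\delta\abs{A-B}$ for a small $\delta$. Integrating~\eqref{eq:hammer} along a segment gives
\begin{equation}\label{eq:convex}
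\cJ(w)-\cJ(u)-\langle\cA u,w-u\rangle\gtrsim\norm{\eps w-\eps u}_2^2\qquad\text{for }u,w\in\VV.
\end{equation}

\subsection{The stochastic data}
We use three classical facts on Brownian motion.
\begin{enumerate}
\item Almost surely $\beta\in B^{1/2}_{\Phi_2,\infty}(0,T)\subset B^{1/2}_{4,\infty}(0,T)$, see~\cite{HV}.
\item The $7/16$-H\"older seminorm of $\beta$ on $[0,2]$ exceeds $K$ with probability at most $Ce^{-cK^2}$, by Fernique's theorem.
\item Let $\Psi$ be a measurable functional on Wiener space such that $\abs{\Psi(\omega+k)-\Psi(\omega)}\le L\norm{\dot k}_{L^2}$ for all paths $\omega$ and all Cameron--Martin paths $k$. Then $\Psi$ is integrable and, by~\cite[Section~4.5]{Bog},
\begin{equation}\label{eq:conc}
\PP(\Psi>\E\Psi+r)\le2\exp(-cr^2/L^2)\qquad\text{for }r>0.
\end{equation}
\end{enumerate}

\section{Temporal regularity on small scales}\label{sec:small}
In this section $W$ is any continuous path in a finite-dimensional subspace of $C^\infty_{0,\Div}$ with $W(0)=0$. The force satisfies~\eqref{eq:data} and $u_0\in\VV$.

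\subsection{Weak solutions}
Let $b(u,v,w)=\int_\cO(u\cdot\nabla)v\cdot w\dd x$.

\begin{definition}\label{def:LH}
A \emph{Leray--Hopf solution} on $[0,T]$ is a function $u$ in the energy class, weakly continuous in $H$ with $u(0)=u_0$, such that $y=u-W$ satisfies $\partial_ty+\cA u+(u\cdot\nabla)u=f$ against solenoidal test functions and, for almost all $t$,
\begin{equation}\label{eq:LH}
\tfrac12\norm{y(t)}_2^2+\int_0^t\langle\cA u,y\rangle\dd s\le\tfrac12\norm{u_0}_2^2+\int_0^t(f,y)+b(u,u,W)\dd s.
\end{equation}
\end{definition}

The notion is pathwise, so competitors in the uniqueness statement need not be adapted. The next lemma is the classical weak-strong argument.

\begin{lemma}\label{lem:ws}
Let $u$ be as in Definition~\ref{def:LH}, but assume $u\in L^\infty(0,T;L^4)$ instead of~\eqref{eq:LH}. Then~\eqref{eq:LH} holds with equality, and $u$ is the only Leray--Hopf solution.
\end{lemma}
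\begin{proof}
Since $u\otimes u\in L^\infty(0,T;L^2)$, we may test with $y$. This gives the equality. Let $\bar u=\bar y+W$ be a Leray--Hopf solution and $w=\bar u-u$. We have $(\bar u\cdot\nabla)\bar u\in L^1(0,T;L^{4/3})$ and $y\in L^\infty(0,T;L^4)$. Hence mollification in time justifies
\[
\ddt(y,\bar y)=\langle f-\cA u,\bar y\rangle-b(u,u,\bar y)+\langle f-\cA\bar u,y\rangle-b(\bar u,\bar u,y).
\]
Subtracting its integral from the sum of the two energy relations yields
\[
\tfrac12\norm{w(t)}_2^2+\int_0^t\langle\cA\bar u-\cA u,w\rangle\dd s\le\int_0^tb(\bar u,\bar u,u)+b(u,u,\bar u)\dd s=\int_0^tb(w,w,u)\dd s.
\]
By~\eqref{eq:sob}, $\abs{b(w,w,u)}\lesssim\norm u_4\norm w_2^{1/4}\norm{\eps w}_2^{7/4}$. Now~\eqref{eq:hammer} and the inequalities of Young and Gronwall give $w=0$.
\end{proof}

\subsection{The truncated system}
For $M\ge1$ let $u^M=\min\{1,M/\norm u_4\}\,u$. In the spirit of~\cite{CRK} we define
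\[
\langle\cB_M(u),\psi\rangle=b(u^M,u^M,\psi)=-\int_\cO u^M\otimes u^M:\eps\psi\dd x.
\]
The retraction $u\mapsto u^M$ is $2$-Lipschitz on $L^4$. Therefore $\cB=\cB_M$ satisfies
\begin{equation}\label{eq:B}
\norm{\cB(u)}_{-1}\le M^2,\qquad\norm{\cB(u)-\cB(\tilde u)}_{-1}\le4M\norm{u-\tilde u}_4.
\end{equation}
For the rest of this section $\cB$ is any map with~\eqref{eq:B}. Consider
\begin{equation}\label{eq:trunc}
\partial_t(u-W)+\cA u+\cB(u)=f,\qquad u(0)=u_0.
\end{equation}
By~\eqref{eq:sob}, \eqref{eq:hammer} and~\eqref{eq:B}, the operator $\cA+\cB+CM^8\,\mathrm{Id}$ is monotone, continuous and coercive. So the Galerkin--Minty method~\cite{Lio} gives, for every path $W$, a unique global solution in the energy class. It is continuous in $H$.

The growth of differences of solutions is confined to the times at which the fluid is not stiff. With a small constant $c_0=c_0(\cO,\mu,p)$, fixed in the next proof, let
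\[
\cT(u)=\big\{t:\ \norm{1/\mu(\abs{\eps u(t)})}_6>c_0M^{-2}\big\}.
\]

\begin{lemma}\label{lem:stab}
Let $u,\tilde u$ be in the energy class on $I=[t_0,t_1]$, and let $Z$ be a continuous path in a finite-dimensional subspace of $C^\infty_{0,\Div}$. Suppose that $w=u-\tilde u-Z$ satisfies
\[
\partial_tw+\cA u-\cA\tilde u+\cB(u)-\cB(\tilde u)=F.
\]
Put $\cD=\norm{V(\eps u)-V(\eps\tilde u)}_2$ and $Q=\int_\cO m_{\abs{\eps u}}(\abs{\eps Z})\dd x$. Then
\[
\sup_I\norm w_2^2+\int_I\cD^2\dd t\lesssim e^{CM^8\abs{\cT(u)\cap I}}\Big(\norm{w(t_0)}_2^2+\int_I\norm F_{-1}^2+M^8Q\dd t\Big).
\]
\end{lemma}
\begin{proof}
Test with $w$ and use~\eqref{eq:young} with $A=\eps\tilde u$, $B=\eps u$ and $Y=-\eps Z$. Since $\norm{\eps w}_2^2\lesssim\cD^2+Q$, we obtain from~\eqref{eq:B} and Young's inequality
\[
\ddt\norm w_2^2+c\cD^2\le C\big(Q+\norm F_{-1}^2+M^2\norm{u-\tilde u}_4^2\big).
\]
For $t\notin\cT(u)$, \eqref{eq:sob} and H\"older's inequality give
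\[
M^2\norm{u-\tilde u}_4^2\lesssim M^2\norm{1/\mu(\abs{\eps u})}_6\int_\cO\mu(\abs{\eps u})\abs{\eps u-\eps\tilde u}^2\dd x\lesssim c_0\cD^2.
\]
This term is absorbed if $c_0$ is small. For $t\in\cT(u)$ we use instead
\[
CM^2\norm{u-\tilde u}_4^2\le CM^2\norm{u-\tilde u}_2^{1/2}\cD^{3/2}\le\tfrac c2\cD^2+CM^8\big(\norm w_2^2+Q\big).
\]
Gronwall's lemma finishes the proof.
\end{proof}

The choice $Z=W-\tilde W$ shows that $u\in C([0,T];H)$ and $V(\eps u)\in L^2((0,T)\times\cO)$ depend continuously on $W|_{[0,T]}$. In particular, $u$ is adapted for the noise~\eqref{eq:noise}.

\subsection{Nikolskii regularity of the paths}
As in~\cite{BKP}, we compare the solution with its translate in time.

\begin{proposition}\label{prop:small}
Let $u$ solve~\eqref{eq:trunc}, let $I=[t_0,t_0+\ell]$ with $\ell\le T$, and let $L\ge1$. Assume that $\cJ(u(t_0))\le L^p$ and, for all $s,t\in I$,
\[
\norm{\eps W(t)-\eps W(s)}_\infty+\ell^{-1/2}\norm{W(t)-W(s)}_2\le L\big(\abs{t-s}/\ell\big)^{7/16}.
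\]
Then $\int_I\cJ(u)\dd t\lesssim_ML^p\ell$ and, for $0<h<\ell$,
\begin{equation}\label{eq:small}
\begin{aligned}
&\sup_{I_h}\norm{\tau_h(u-W)}_2^2+\int_{I_h}\norm{\tau_hV(\eps u)}_2^2\dd t\\
&\qquad\lesssim_{M,T}L^ph+L^{p-2}\int_{I_h}(1+\cJ(u))\norm{\tau_h\eps W}_\infty^2\dd t\lesssim_ML^{2p}\ell\,(h/\ell)^{7/8}.
\end{aligned}
\end{equation}
Moreover, $u\in C(I;L^4)$ and
\begin{equation}\label{eq:osc}
\sup_{t\in I}\norm{u(t)-u(t_0)}_4\lesssim_{M,T}L^p\ell^{1/8}.
\end{equation}
\end{proposition}
\begin{proof}
Let $u_*(t)=u(t_0)+W(t)-W(t_0)$, so that $\cJ(u_*)\lesssim L^p$ on $I$. Test~\eqref{eq:trunc} with $u-u_*$, and use~\eqref{eq:young} with $B=0$ together with~\eqref{eq:B}. This gives
\[
\norm{u(t)-u_*(t)}_2^2+\int_{t_0}^t\cJ(u)\dd s\lesssim_ML^p(t-t_0)\qquad\text{for }t\in I.
\]
The first claim follows, and so does $\norm{\tau_h(u-W)(t_0)}_2^2\lesssim_ML^ph$.

Now apply Lemma~\ref{lem:stab} on $I_h$ with $\tilde u=u(\cdot+h)$, $Z=-\tau_hW$ and $F=-\tau_hf$. Since $\mu(t)\lesssim1+\varphi(t)$ and $\mu(L)\lesssim L^{p-2}$, we have
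\[
Q\lesssim L^{p-2}(1+\cJ(u))\norm{\tau_h\eps W}_\infty^2.
\]
This proves the first inequality in~\eqref{eq:small}. The second follows from the assumption on $W$ and the bound on $\int_I\cJ(u)\dd t$. Finally, Lemma~\ref{lem:interp} with $a=C_{M,T}L^p$ gives the continuity and~\eqref{eq:osc}.
\end{proof}

\begin{corollary}\label{cor:paths}
Let $W$ be given by~\eqref{eq:noise} and let $u$ solve~\eqref{eq:trunc}. Almost surely, for all $T>0$,
\[
u\in C([0,T];L^4)\cap B^{1/2}_{\Phi_2,\infty}(0,T;L^2),\qquad V(\eps u)\in B^{1/2}_{2,\infty}(0,T;L^2).
\]
Moreover, $\int_0^T\cJ(u)^2\dd t$ is bounded by a finite random variable that depends on $\cB$ only through $M$.
\end{corollary}
\begin{proof}
Proposition~\ref{prop:small} applies on $[0,T]$ with a finite random $L$. It bounds $V(\eps u)$ in $B^{7/16}_{2,\infty}(0,T;L^2)\hookrightarrow L^4(0,T;L^2)$, which gives the last claim. By the Cauchy--Schwarz inequality and $\beta\in B^{1/2}_{4,\infty}$, the middle term in~\eqref{eq:small} is now $O(h)$. Thus $V(\eps u)\in B^{1/2}_{2,\infty}(0,T;L^2)$ and $u-W\in C^{1/2}([0,T];L^2)$. It remains to recall that $\beta\in B^{1/2}_{\Phi_2,\infty}$.
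\end{proof}

\section{Temporal regularity on large scales}\label{sec:large}
From now on $W$ is given by~\eqref{eq:noise}, and $u$ solves~\eqref{eq:trunc} with $\cB=\cB_M$.

The order of the parameters matters. The number $M\ge1$ stays arbitrary until Proposition~\ref{prop:step}. All statements of this section hold for $\Lambda$ large depending on $M$, and for $N$ large depending on $M,\Lambda,\chi$. In particular, we assume $\nu\ge2M^4$, $\sigma\ge1$ and $N\ge M\sigma^2$. A subscript $\Lambda$ allows a constant to depend on $M,\Lambda,\chi$, but not on $N$. We put
\[
K=N^{1/(10p)}.
\]

\subsection{The small-scale flow}
Let $E_\xi=N^{-1}\eps e_\xi$. A direct computation gives
\[
\curl e_\xi=-Ne_\xi,\qquad\abs{E_\xi(x)}=\abs\xi,\qquad\Div E_\xi=-\tfrac N2e_\xi.
\]
Since $\xi\mapsto E_\xi(x)$ is a linear isometry, $S(E_\xi)=\mu(\abs\xi)E_\xi$ and $\abs{V(E_\xi)-V(E_{\xi'})}=\abs{V(\xi)-V(\xi')}$. Furthermore, $g_\xi=\chi e_\xi-N^{-1}\nabla\chi\times e_\xi$. Thus
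\begin{equation}\label{eq:g}
\abs{g_\xi}\le2\abs\xi,\quad\abs{\eps g_\xi}\le2N\abs\xi,\quad\eps g_\xi=NE_\xi\text{ on }\cO',\quad\norm{g_\xi}_{-1}\lesssim\abs\xi/N.
\end{equation}
The last bound comes from the curl form in~\eqref{eq:noise}. We also have
\[
\tfrac N2g_\xi=-\Div(\chi E_\xi)+r_\xi,\qquad r_\xi=E_\xi\nabla\chi-\tfrac12\nabla\chi\times e_\xi.
\]
An integration by parts in $x_3$ shows $\norm{r_\xi}_{-1}\lesssim_\Lambda\abs\xi/N$. Since $\norm{(1-\chi)E_\xi}_2\le\abs\xi/\sigma$, it follows that
\begin{equation}\label{eq:res}
\Big|\tfrac N2(g_\xi,\psi)-\int_\cO E_\xi:\eps\psi\dd x\Big|\le\frac{2\abs\xi}\sigma\norm{\eps\psi}_2\qquad\text{for }\psi\in\VV.
\end{equation}

The amplitude of the small-scale flow is the solution in $\R^2$ of
\begin{equation}\label{eq:X}
\mathrm{d}X=-\tfrac12N^2S(X)\dd t+\sigma N\dd\beta,\qquad X(0)=\xi_0.
\end{equation}
By monotonicity it exists for every path $\beta$ and depends continuously on the path. We set
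\[
z=N^{-1}g_X,\qquad v=u-z,\qquad D=\norm{V(\eps u)-V(E_X)}_2.
\]
So $v$ is the large-scale velocity and $D^2$ measures its dissipation. We also need
\[
\cJ_\Lambda(v)=\int_\cO m_\Lambda(\abs{\eps v})\dd x,\qquad\Xi(\xi)=1+\frac{\abs{V(\xi)}^2}{\sigma^2},\qquad\theta(\xi)=\min\Big\{1,\frac{\abs\xi}\Lambda\Big\}^p,
\]
with $\cJ_\Lambda=\infty$ outside $\VV$. Note that $\nu\norm{\eps v}_2^2\le\cJ_\Lambda(v)\lesssim\nu\cJ(v)$. The weights $\theta$ and $\Xi$ compare the actual viscosity with $\nu$:
\begin{equation}\label{eq:shift}
\theta(\xi)\,m_\Lambda(t)\le m_{\abs\xi}(t)\lesssim\Xi(\xi)\,m_\Lambda(t).
\end{equation}
The first inequality holds because $\Lambda+t\le(\Lambda/\abs\xi)(\abs\xi+t)$ for $0<\abs\xi\le\Lambda$. The second holds because $\mu(\abs\xi)\le\nu\,\Xi(\xi)$.

We will restart the process, so we allow every initial state $(u_0,\xi_0)$ in
\[
\cK=\big\{(w,\xi)\in H\times\R^2:\ \cJ_\Lambda(w-N^{-1}g_\xi)+\Xi(\xi)\le C_0\nu\big\}.
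\]
Here $C_0=C_0(\mu,p,R)\ge1$ is so large that $(u_0,0)\in\cK$ whenever $\cJ(u_0)\le R$. The set $\cK$ is closed by lower semicontinuity. For initial states in $\cK$ we have $\norm{v(0)}_2\lesssim1$ and $\abs{\xi_0}\lesssim_\Lambda1$. All estimates below are uniform over such states and over forces that satisfy~\eqref{eq:data}.

\begin{lemma}\label{lem:X}
Let $X'$ solve~\eqref{eq:X} with datum $\xi_0'$ and path $\beta+k$, where $k$ is a Cameron--Martin path. Then
\begin{equation}\label{eq:Xstab}
\norm{V(X)-V(X')}_{L^2(0,1)}\lesssim N^{-1}\big(\abs{\xi_0-\xi_0'}+\sigma\norm{\dot k}_{L^2(0,1)}\big).
\end{equation}
Moreover, $\E\abs{X(t)}^2\lesssim_\Lambda1$, and for intervals $I\subset[0,1]$ with $\abs I\ge K^2/N^2$,
\begin{equation}\label{eq:Xmean}
\E\int_I\Xi(X)\dd t\lesssim\abs I\lesssim\E\int_I\theta(X)\dd t,\qquad\E\,\big|\{t\le1:\abs{X(t)}\le2\sqrt\Lambda\}\big|\lesssim\Lambda^{-1}.
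\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{eq:hammer},
\[
\tfrac12\ddt\abs{X-X'}^2+cN^2\abs{V(X)-V(X')}^2\le\sigma N\abs{\dot k}\abs{X-X'}.
\]
Young's inequality gives~\eqref{eq:Xstab}. For $k=0$ we also see that $\abs{X-X'}$ is non-increasing.

The gradient diffusion~\eqref{eq:X} has an invariant density proportional to $e^{-\varphi(\abs\xi)/\sigma^2}$. Let $X'$ be the stationary solution driven by $\beta$, on an enlarged probability space. The function
\[
\frac{\varphi(\Lambda r)}{\sigma^2}=\int_0^r\frac{\mu(\Lambda s)}{\mu(\Lambda)}s\dd s
\]
is at most $1/2$ for $r\le1$ and at least $(r^2-1)/2$ for $r\ge1$. So the density of $X'(t)/\Lambda$ is $\eqsim1$ on the unit disc and $\lesssim e^{-\abs y^2/2}$ at every $y\in\R^2$. Since $\Xi(\xi)\le2+(\abs\xi/\Lambda)^p$, we get
\[
\E\abs{X'}^2\lesssim\Lambda^2,\quad\E\,\Xi(X')\lesssim1,\quad\E\,\theta(X')\gtrsim1,\quad\PP\big(\abs{X'}\le3\sqrt\Lambda\big)\lesssim\Lambda^{-1}.
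\]
The bound on $\E\abs{X(t)}^2$ follows. Put $\delta=\abs{V(X)-V(X')}\gtrsim\abs{X-X'}$. By~\eqref{eq:Xstab},
\[
\frac1{\abs I}\E\int_I\delta^2\dd t\lesssim_\Lambda K^{-2},
\]
which tends to zero as $N\to\infty$. This gives~\eqref{eq:Xmean}, because $\Xi(X)\lesssim\Xi(X')+\delta^2$, $\theta(X)\ge\theta(X')-C\delta$, and $\mathbf 1_{\{\abs X\le2\sqrt\Lambda\}}\le\mathbf 1_{\{\abs{X'}\le3\sqrt\Lambda\}}+C\delta^2$.
\end{proof}

\subsection{Relative energy}
\begin{lemma}\label{lem:rel}
For every path and all $0\le s<t$,
\begin{align}
\theta(X)\cJ_\Lambda(v)&\lesssim D^2+\Xi(X)\qquad\text{a.e. in time},\label{eq:rel0}\\
\int_0^tD^2\dd r&\lesssim1+\int_0^t\Xi(X)\dd r,\label{eq:rel1}\\
\norm{v(t)-v(s)}_2^2&\lesssim\big(\nu+\cJ_\Lambda(v(s))\big)\int_s^t\Xi(X)\dd r.\label{eq:rel2}
\end{align}
\end{lemma}
\begin{proof}
By~\eqref{eq:g}, $\eps z-E_X$ is bounded by $3\abs X$ and vanishes outside a set of measure at most $\sigma^{-2}$. Thus
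\begin{equation}\label{eq:cut}
\int_\cO m_{\abs X}(\abs{\eps z-E_X})\dd x\lesssim\Xi(X).
\end{equation}
Since $\eps v=(\eps u-E_X)-(\eps z-E_X)$, \eqref{eq:hammer} and~\eqref{eq:shift} give~\eqref{eq:rel0}.

We have $\mathrm{d}z=-\frac N2\mu(\abs X)g_X\dd t+\mathrm{d}W$, so the noise cancels in the equation for $v$. By~\eqref{eq:res},
\[
\langle\partial_tv,\psi\rangle+\int_\cO\big(S(\eps u)-S(E_X)\big):\eps\psi\dd x=\langle f-\cB_M(u),\psi\rangle+\varrho(\psi),
\]
where $\abs{\varrho(\psi)}\le2\sqrt{\Xi(X)\mu(\abs X)}\,\norm{\eps\psi}_2$. Take $\psi=v-v_*$ with a fixed $v_*\in\VV$, and put $Q=\Xi(X)(1+\cJ_\Lambda(v_*))\ge1$. Then $\eps\psi=\eps u-E_X-Y$ with $Y=\eps z-E_X+\eps v_*$. By~\eqref{eq:cut} and~\eqref{eq:shift},
\[
\int_\cO m_{\abs X}(\abs Y)\dd x\lesssim Q,\qquad\norm{\eps\psi}_2^2\lesssim\mu(\abs X)\norm{\eps\psi}_2^2\lesssim D^2+Q.
\]
Therefore~\eqref{eq:young} and Young's inequality yield
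\[
\tfrac12\ddt\norm{v-v_*}_2^2+cD^2\le CQ+\abs{\langle\cB_M(u),v-v_*\rangle}.
\]
The last term is $\lesssim M^2(D^2+Q)^{1/2}$. As $M^4\le\nu$, the choice $v_*=v(s)$ gives~\eqref{eq:rel2}.

For $v_*=0$ we use $\langle\cB_M(u),u\rangle=0$ and $\abs X\lesssim\sigma\sqrt{\Xi(X)}$ to find
\[
\abs{\langle\cB_M(u),v\rangle}=\abs{b(u^M,u^M,z)}\le M\norm{\nabla u}_2\norm z_4\lesssim\frac MN(D+\abs X)\abs X\lesssim D\sqrt{\Xi(X)}+\Xi(X).
\]
This gives~\eqref{eq:rel1}.
\end{proof}

In particular,
\begin{equation}\label{eq:total}
\E\int_0^1D^2\dd t\lesssim1.
\end{equation}
It follows that the fluid is stiff most of the time. This removes $M$ from the stability constant.

\begin{lemma}\label{lem:stiff}
With $C$ from Lemma~\ref{lem:stab}, we have $\E\exp\big(CM^8\abs{\cT(u)\cap[0,1]}\big)\le2$.
\end{lemma}
\begin{proof}
Consider a time at which $\abs X>2\sqrt\Lambda$ and $D^2\le\sqrt\Lambda$. On the set $\{\abs{\eps u}\le\sqrt\Lambda\}$ we have $\abs{\eps u-E_X}^2\ge\Lambda$, so its measure is $\lesssim\Lambda^{-1/2}$. Hence
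\[
\norm{1/\mu(\abs{\eps u})}_6\lesssim\mu(\sqrt\Lambda)^{-1}+\Lambda^{-1/12}.
\]
Since $\mu$ is unbounded, such a time is not in $\cT(u)$ when $\Lambda$ is large. By~\eqref{eq:Xmean} and~\eqref{eq:total}, $\E\abs{\cT(u)\cap[0,1]}\lesssim\Lambda^{-1/2}$. Now use $e^{ax}\le1+e^ax$ for $a\ge0$ and $x\in[0,1]$, and take $\Lambda$ large.
\end{proof}

\subsection{Nikolskii regularity in law}
Let $d(t)=(\E D(t)^2)^{1/2}$. The following estimate is the key to the proof.

\begin{proposition}\label{prop:law}
For $K^2/N^2\le h<1$,
\[
\int_0^{1-h}\abs{d(t+h)-d(t)}^2\dd t\lesssim\nu h.
\]
\end{proposition}
\begin{proof}
Let $(u',X')$ be the solution with the original state $(u_0,\xi_0)$ and the original force $f$, but driven by $\beta'=\beta(h+\cdot)-\beta(h)$. Define $D'$ accordingly. The pair $(u',X')$ has the law of $(u,X)$ and is independent of $u(h)$. By the triangle inequality in $L^2(\Omega\times\cO)$,
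\begin{align*}
\abs{d(t+h)-d(t)}^2&\le\E\abs{D(t+h)-D'(t)}^2\\
&\lesssim\E\norm{V(\eps u(t+h))-V(\eps u'(t))}_2^2+\E\abs{V(X(t+h))-V(X'(t))}^2.
\end{align*}
The shifted pair $(u,X)(h+\cdot)$ is also driven by $\beta'$. So Lemma~\ref{lem:stab} applies to $u'$ and $u(h+\cdot)$ with $Z=0$ and $F=-\tau_hf$. Its exponential factor depends only on $u'$. Independence, Lemma~\ref{lem:stiff} and~\eqref{eq:Xstab} now give
\[
\int_0^{1-h}\abs{d(t+h)-d(t)}^2\dd t\lesssim\E\norm{u(h)-u_0}_2^2+h+N^{-2}\E\abs{X(h)-\xi_0}^2.
\]
By~\eqref{eq:rel2} and~\eqref{eq:Xmean}, $\E\norm{v(h)-v(0)}_2^2\lesssim\nu h$. Finally,
\[
\E\norm{z(h)-z(0)}_2^2\lesssim N^{-2}\E\abs{X(h)-\xi_0}^2\le C_\Lambda N^{-2}\le h.\qedhere
\]
\end{proof}

Let $h_0$ be the power of $2$ with $1/(2\nu)<h_0\le1/\nu$, and put $h_j=2^{-j}h_0$. Let $j_*$ be the index with $K^2/N^2\le h_{j_*}<2K^2/N^2$. We denote by $\cI_j$ the family of closed dyadic subintervals of $[0,1]$ of length $h_j$.

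\begin{corollary}\label{cor:law}
For $0\le j\le j_*$ and $I\in\cI_j$ we have $\E\int_ID^2\dd t\lesssim\nu(1+j)^2\abs I$.
\end{corollary}
\begin{proof}
Put $q(I)=\abs I^{-1/2}\norm d_{L^2(I)}$. For $I\in\cI_0$, \eqref{eq:total} gives $q(I)\lesssim\sqrt\nu$. Let $I,I'\in\cI_j$ be the two halves of $\hat I\in\cI_{j-1}$. Then $\min\{q(I),q(I')\}\le q(\hat I)$. Proposition~\ref{prop:law} with $h=h_j$ shows $\abs{q(I)-q(I')}\lesssim\sqrt\nu$. Hence $q(I)\le q(\hat I)+C\sqrt\nu$, and we conclude by induction.
\end{proof}

\subsection{From the law to the paths}
\begin{lemma}\label{lem:event}
Let $\ell=2h_{j_*}$. There is an event $\Omega_0$ with $\PP(\Omega_0)\ge1-e^{-K}$ on which the following holds. For all $0\le j\le j_*$ and $I\in\cI_j$,
\begin{equation}\label{eq:event}
\int_ID^2\dd t\lesssim\nu(1+j)^2\abs I,\qquad\int_I\Xi(X)\dd t\lesssim\abs I\lesssim\int_I\theta(X)\dd t.
\end{equation}
For all $s,t\in[0,2]$ with $\abs{t-s}\le\ell$,
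\begin{equation}\label{eq:modulus}
\abs{\beta(t)-\beta(s)}\le K\ell^{1/2}\big(\abs{t-s}/\ell\big)^{7/16}.
\end{equation}
\end{lemma}
\begin{proof}
Replace $\beta$ by $\beta+k$, and call the new velocity $\tilde u$. It solves~\eqref{eq:trunc} with the old path $W$ and the additional force $\sigma g_{\dot k}$. By~\eqref{eq:g}, $\norm{\sigma g_{\dot k}}_{-1}\lesssim\sigma\abs{\dot k}/N$. Lemma~\ref{lem:stab}, with the trivial bound $\abs{\cT(u)\cap[0,1]}\le1$, gives for every path
\[
\norm{V(\eps u)-V(\eps\tilde u)}_{L^2((0,1)\times\cO)}\lesssim_\Lambda N^{-1}\norm{\dot k}_{L^2(0,1)}.
\]
Together with~\eqref{eq:Xstab}, this shows that~\eqref{eq:conc} applies with $L=C_\Lambda/N$ to each of
\[
\Psi_1=\norm D_{L^2(I)},\qquad\Psi_2=\norm{\sqrt{\Xi(X)}}_{L^2(I)},\qquad\Psi_3=-\abs I^{-1/2}\int_I\theta(X)\dd t.
\]
By Corollary~\ref{cor:law} and~\eqref{eq:Xmean}, there is $c_1\gtrsim1$ with $c_1\le1$ such that
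\[
\E\Psi_1\lesssim(1+j)\sqrt{\nu\abs I},\qquad\E\Psi_2\lesssim\sqrt{\abs I},\qquad\E\Psi_3\le-2c_1\sqrt{\abs I}.
\]
Choose $r=c_1\sqrt{\abs I}$ in~\eqref{eq:conc}. Since $N^2\abs I\ge K^2$, the bounds~\eqref{eq:event} fail for a given $I$ with probability at most $6\exp(-c_\Lambda K^2)$. There are at most $2N^2$ intervals.

By Brownian scaling, \eqref{eq:modulus} fails within a given interval $[i\ell,(i+2)\ell]$ with probability at most $Ce^{-cK^2}$. At most $2N^2$ such intervals are needed. The total probability of failure is below $e^{-K}$ for large $N$.
\end{proof}

\begin{proposition}\label{prop:step}
There is $C_1=C_1(\cO,\mu,p,R)$ such that on $\Omega_0$
\[
\sup_{t\le1}\norm{u(t)}_4\le C_1\qquad\text{and}\qquad(u(t),X(t))\in\cK\ \text{ for some }t\in[\tfrac12,1].
\]
\end{proposition}
\begin{proof}
\emph{Good times.} Put $G=\cJ_\Lambda(v)+\Xi(X)$. By~\eqref{eq:rel0}, $\theta(X)G\lesssim D^2+\Xi(X)$. So by~\eqref{eq:event} every $I\in\cI_j$ with $j\le j_*$ contains a time $t_I$ with
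\[
G(t_I)\lesssim\nu(1+j)^2.
\]
Moreover, \eqref{eq:rel1} and~\eqref{eq:event} give $\int_{1/2}^1\theta(X)G\dd t\lesssim1\lesssim\int_{1/2}^1\theta(X)\dd t$. Thus $G(t)\le C$ for some $t\in[\frac12,1]$. Since $C\le C_0\nu$ for large $\Lambda$, the second claim follows.

\emph{Large scales.} Fix $t\in[0,1]$. For $j\le j_*$ let $t_j=t_I$, where $I$ is the last interval of $\cI_j$ contained in $[0,t]$. If there is none, let $t_j=0$. In both cases $G(t_j)\lesssim\nu(1+j)^2$, and $[t_j,t]$ is covered by two intervals of $\cI_j$. From $\nu\norm{\eps v}_2^2\le G$, \eqref{eq:rel2} and~\eqref{eq:event} we obtain
\[
\norm{\eps v(t_j)}_2\lesssim1+j,\qquad\norm{v(t)-v(t_j)}_2^2\lesssim\nu(1+j)^2h_j\le2^{-j}(1+j)^2.
\]
The factor $\nu$ has cancelled in both bounds. By~\eqref{eq:sob},
\[
\norm{v(t_0)}_4\lesssim1,\qquad\norm{v(t_{j+1})-v(t_j)}_4\lesssim2^{-j/8}(1+j).
\]
Summation gives $\norm{v(s)}_4\lesssim1$ for $s=t_{j_*}$.

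\emph{Small scales.} We have $s\le t\le s+\ell$ and $1+j_*\lesssim\log N\lesssim K$. Therefore $G(s)\lesssim_\Lambda K^2$. With~\eqref{eq:g} this gives
\[
\norm{z(s)}_4\lesssim_\Lambda K/N,\qquad\cJ(u(s))\lesssim\cJ_\Lambda(v(s))+\abs{V(X(s))}^2\lesssim_\Lambda K^2.
\]
By~\eqref{eq:g}, \eqref{eq:modulus} and $N\ell^{1/2}\le2K$, Proposition~\ref{prop:small} applies on $[s,s+\ell]$ with $L=C_\Lambda K^2$. Hence
\[
\norm{u(t)-u(s)}_4\lesssim_\Lambda K^{2p}(K/N)^{1/4}\le N^{-3/80},
\]
where we used $K=N^{1/(10p)}$ and $p>2$. For large $N$ we conclude that $\norm{u(t)}_4\le\norm{v(s)}_4+1\lesssim1$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:temporal}}
\begin{proof}
The constant $C_1$ does not depend on $M$, so we may fix $M=C_1+1$. Then we take $\Lambda$ and $N$ as large as required above. Let $u$ solve~\eqref{eq:trunc} with $\cB=\cB_M$, let $\xi_0=0$, and set
\[
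T^*=\inf\{t\ge0:\norm{u(t)}_4\ge M\}.
\]
By Corollary~\ref{cor:paths}, $u$ is continuous in $L^4$ and has the regularity stated in Theorem~\ref{thm:temporal}. In particular, $T^*$ is a stopping time. Proposition~\ref{prop:step} gives $\norm{u_0}_4<M$, so the truncation is inactive up to $T^*$. By Lemma~\ref{lem:ws}, $u$ is the unique Leray--Hopf solution up to that time and satisfies the energy equality.

It remains to prove~\eqref{eq:main}. Define stopping times by $s_0=0$ and
\[
s_{n+1}=\inf\{t\ge s_n+\tfrac12:(u(t),X(t))\in\cK\}.
\]
On $\{s_n<\infty\}$ the state at time $s_n$ lies in $\cK$, and $f(s_n+\cdot)$ satisfies the bounds in~\eqref{eq:data}. We apply the strong Markov property of $\beta$, Lemma~\ref{lem:event} and Proposition~\ref{prop:step}. Conditionally on the past up to $s_n$, with probability at least $1-e^{-K}$,
\[
\norm u_4\le C_1\ \text{ on }[s_n,s_n+1]\qquad\text{and}\qquad s_{n+1}\le s_n+1.
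\]
If this happens for all $n<\lceil2T\rceil$, then $T^*>T$. A union bound gives~\eqref{eq:main}.
\end{proof}

\section{Existence of strong solutions}\label{sec:strong}
In this section all parameters are fixed and $\cO$ is a Lipschitz domain.

\subsection{The convective term}
We adapt Savar\'e's method of local translations~\cite{Sav} to solenoidal fields.

\begin{lemma}\label{lem:savare}
If $u\in\VV$ and $\cA u\in H$, then
\[
\norm{(u\cdot\nabla)u}_2^2\lesssim\cJ(u)^2+\cJ(u)^{3/2}\norm{\cA u}_2.
\]
\end{lemma}
\begin{proof}
Extend $u$ by zero. Cover $\overline\cO$ by finitely many open balls $B_r$ with the following property: there are three linearly independent vectors $e$ such that $(\cO\cap B_{3r})+te\subset\cO$ for small $t\ge0$. Fix such a ball and such a vector. Let $\eta\in C_0^\infty(B_{3r})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{2r}$.

For small $t\ge0$ the map $\Theta_t(x)=x+t\eta(x)e$ is a diffeomorphism of $\R^3$ with $\Theta_t(\cO)\subset\cO$. Define the Piola transform $u_t$ by
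\[
u_t\circ\Theta_t=(\det\nabla\Theta_t)^{-1}\nabla\Theta_t\,u.
\]
This transform preserves $C^\infty_{0,\Div}(\cO)$, and
\[
\abs{(\nabla u_t)\circ\Theta_t-\nabla u}\lesssim t(\abs u+\abs{\nabla u}),\qquad\norm{u_t-u}_2\lesssim t\norm{\nabla u}_2.
\]
The inequalities of Korn and Poincar\'e in Orlicz spaces~\cite{DRS} give $\int\varphi(\abs u+\abs{\nabla u})\dd x\lesssim\cJ(u)$. Hence $u_t\in\VV$, and a change of variables shows $\cJ(u_t)\le(1+Ct)\cJ(u)$. By~\eqref{eq:convex},
\[
\norm{\nabla u_t-\nabla u}_2^2\lesssim ta,\qquad a=\cJ(u)+\cJ(u)^{1/2}\norm{\cA u}_2.
\]
On $B_{3r/2}$ we have $u_t=u(\cdot-te)$. Combining the directions and the balls, we find $\norm{\nabla u}^2_{B^{1/2}_{2,\infty}(\R^3)}\lesssim a$. Sobolev's embedding and interpolation now give
\[
\norm{(u\cdot\nabla)u}_2\le\norm u_{12}\norm{\nabla u}_{12/5}\lesssim\norm{\nabla u}_{W^{1/4,2}(\R^3)}^2\lesssim\norm{\nabla u}_2\,a^{1/2}.\qedhere
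\]
\end{proof}

\subsection{Gradient flow}
The next lemma is a weighted form of the energy estimate of Gess~\cite{Ges}, which is also the basis of~\cite{Wic}.

\begin{lemma}\label{lem:flow}
There is a constant $C_W$, depending on the noise, with the following property. Let $F$ and $\rho\ge C_W$ be progressively measurable, with paths in $L^2(0,T;L^2)$ and $L^1(0,T)$ respectively. Let $u$ solve $\partial_t(u-W)+\cA u=F$ with $u(0)=u_0\in\VV$. Put
\[
\cE=1+\cJ(u),\qquad\Gamma(t)=\exp\Big(-\int_0^t\rho\dd s\Big),\qquad a=\cE(0)+\tfrac12\E\int_0^T\Gamma\norm F_2^2\dd t.
\]
Then, for all $\lambda>0$,
\[
\E\int_0^T\Gamma\big((\rho-C_W)\cE+\tfrac12\norm{\cA u}_2^2\big)\dd t\le a,\qquad\PP\Big(\sup_{t\le T}\Gamma\cE>\lambda\Big)\le\frac a\lambda.
\]
\end{lemma}
\begin{proof}
Choose increasing finite-dimensional spaces $\VV_k\subset\VV$ with dense union that contain $u_0$ and all $g_\xi$. Let $u_k$ be the Galerkin approximation and $\cE_k=1+\cJ(u_k)$. Let $\cA_ku_k\in\VV_k$ be the $L^2$-representative of $\cA u_k$ on $\VV_k$. The energy is $C^2$ on $\VV_k$, and for unit vectors $\xi$
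\[
\cJ''(u_k)[g_\xi,g_\xi]\lesssim\int_\cO\mu(\abs{\eps u_k})\abs{\eps g_\xi}^2\dd x\lesssim N^2\cE_k.
\]
So the It\^o correction is at most $C_W\cE_k$ with $C_W=C\sigma^2N^2$. It\^o's formula and Young's inequality give
\[
\Gamma\cE_k(t)+\int_0^t\Gamma\big((\rho-C_W)\cE_k+\tfrac12\norm{\cA_ku_k}_2^2\big)\dd s\le\cE(0)+\tfrac12\int_0^t\Gamma\norm F_2^2\dd s+\mathcal M_k(t),
\]
where $\mathcal M_k$ is a continuous local martingale starting at zero. Optional stopping proves both claims for $u_k$.

By Minty's argument and uniqueness, we have path by path $u_k(t)\rightharpoonup u(t)$ in $H$ for all $t$, and $\cA u_k\to\cA u$ weakly. The claims pass to the limit by lower semicontinuity and Fatou's lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:strong}}
\begin{proof}
It suffices to prove the bound for the solution $u$ of~\eqref{eq:trunc} with $\cB=\cB_M$ and for deterministic $T$.

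Let $P_n$ be the projection onto the first $n$ eigenfunctions of the Stokes operator. It is a contraction for both $\norm\cdot_2$ and $\norm\cdot_{-1}$. So $\cB=P_n\cB_M$ satisfies~\eqref{eq:B}. Let $u_n$ be the corresponding solution of~\eqref{eq:trunc}, and put $\cE_n=1+\cJ(u_n)$.

For fixed $n$ the force $F_n=f-P_n\cB_M(u_n)$ is bounded in $L^2$, uniformly in time and in the path. Lemma~\ref{lem:flow} with $\rho=C_W$ shows that $\cA u_n\in H$ almost everywhere. Lemma~\ref{lem:savare} then gives a constant $C_2$, independent of $n$, with
\[
\norm{F_n}_2^2\le C_2\cE_n^3+\tfrac12\norm{\cA u_n}_2^2.
\]
We apply Lemma~\ref{lem:flow} again, with $\rho_n=C_W+C_2\cE_n^2$ and its weight $\Gamma_n$. By Corollary~\ref{cor:paths} this choice is allowed, and $\inf_n\Gamma_n(T)>0$ almost surely. We obtain
\[
\E\int_0^T\Gamma_n\norm{F_n}_2^2\dd t\le\cE_n(0)+\tfrac12\E\int_0^T\Gamma_n\norm{F_n}_2^2\dd t.
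\]
The expectation is finite, so it is at most $2(1+R)$. By Fatou's lemma, $\liminf_n\int_0^T\norm{F_n}_2^2\dd t<\infty$ almost surely.

Put $F=f-\cB_M(u)$. By dominated convergence, $\norm{(\mathrm{Id}-P_n)\cB_M(u)}_{-1}\to0$ in $L^2(0,T)$. So Lemma~\ref{lem:stab} gives $\eps u_n\to\eps u$ in $L^2((0,T)\times\cO)$. By~\eqref{eq:B}, $\norm{F_n-F}_{-1}\to0$ in $L^2(0,T)$. It follows that $F\in L^2(0,T;L^2)$ almost surely.

Finally, apply Lemma~\ref{lem:flow} to $u$ with $\rho=C_W+\norm F_2^2$. Then $\int_0^T\Gamma\norm F_2^2\dd t\le1$ and $\Gamma(T)>0$. Hence $\sup_{t\le T}\cJ(u)$ and $\int_0^T\norm{\cA u}_2^2\dd t$ are finite almost surely. Lemma~\ref{lem:savare} bounds the convective term.
\end{proof}

\appendix
\section{Interpolation of temporal differences}\label{app}
\begin{lemma}\label{lem:interp}
Let $I$ be a compact interval of length $\ell$ and $u\in C(I;L^2)\cap L^2(I;W^{1,2}_0)$. Assume that for all $0<h<\ell$
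\[
\sup_{I_h}\norm{\tau_hu}_2+\norm{\tau_h\eps u}_{L^2(I_h\times\cO)}\le a\,\ell^{1/2}(h/\ell)^{7/16}.
\]
Then $u\in C(I;L^4)$ and $\norm{u(t)-u(s)}_4\lesssim a\,\ell^{1/8}$ for all $s,t\in I$.
\end{lemma}
\begin{proof}
Divide $I$ into $2^k$ intervals of length $h=2^{-k}\ell$. Let $U_k$ be the step function formed by the averages of $u$ over them. Every value of $U_k-U_{k-1}$ is $\pm\frac12$ times an average of $\tau_hu$ over an interval of length $h$. Hence
\[
\norm{U_k-U_{k-1}}_2\le a\,\ell^{1/2}2^{-7k/16},\qquad\norm{\eps(U_k-U_{k-1})}_2\le a\,2^{k/16}.
\]
By~\eqref{eq:sob}, $\norm{U_k-U_{k-1}}_4\lesssim a\,\ell^{1/8}2^{-k/16}$. So $U_k\to u$ in $L^4$, uniformly on $I$. Since $U_0$ is constant, the bound follows. The range of $u$ is totally bounded in $L^4$, so continuity in $L^2$ implies continuity in $L^4$.
\end{proof}

\end{document}
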